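# Convergence rates of approximate equilibria to Nash flows over time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olver, Sering and Vargas Koch proved that strict δ-equilibria of the deterministic queueing model converge to the Nash flow over time as δ → 0. They asked whether the rate is linear, and whether the restriction to small δ can be removed. We answer both questions. The error after N phases is at most Cᴺδ, so the rate is linear, uniformly in time, whenever the equilibrium has finitely many phases. In every instance the error is O(1+δ) for all δ. In general, however, the rate is not linear: on n nodes the error can be as large as δ^{O(1/n)}. The construction also shows that a Nash flow over time can have infinitely many phases in finite time.

## 1. Results

An instance consists of a digraph $G=(V,E)$, a source $s$ from which all nodes are reachable, a sink $t$, capacities $\nu_e>0$, transit times $\tau_e>0$, and a constant inflow rate $u>0$. The network starts empty. Each infinitesimal agent chooses an $s$–$t$ path and waiting times at its nodes.

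Given a strategy profile, let $\ell_v(\theta)$ be the earliest possible arrival time at $v$ for a particle entering at time $\theta$. The profile is a *strict $\delta$-equilibrium* if every agent with entry time $\theta$ leaves each node $v$ of its path by time $\ell_v(\theta)+\delta$. For $\delta=0$ this is a Nash flow over time, whose labels we denote by $\ell^*$. Throughout, $\|\cdot\|$ is the maximum norm and
$$D(\theta)=\|\ell(\theta)-\ell^*(\theta)\|.$$

### Previous results

The best known result is the main theorem of Olver, Sering and Vargas Koch [OSV, Theorem 3.1]: for every instance and every $\varepsilon>0$ there is a $\delta>0$ such that all strict $\delta$-equilibria satisfy $\sup_\theta D(\theta)\le\varepsilon$. They also show that $\varepsilon$-equilibria are strict $O(\varepsilon)$-equilibria, and that equilibria of their packet model with packet size $\beta$ are strict $O(\beta)$-equilibria [OSV, Theorems 3.2 and 3.3].

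Their theorem gives no rate and says nothing unless $\delta$ is small. Their conclusion raises both problems and suggests that the rate is "perhaps linear". I know of no later progress on either.

For a related atomic model, bounded queues without a small-packet assumption are known on special networks, including series-parallel ones [CCCW]. Whether a Nash flow over time always has finitely many phases is a further open question (see [OSV21]). Evolutions that never reach a steady state are known in modified models, with spillback [ZSN] or with tolls [GRV].

### New results

Let $N(\theta)\in\{1,2,\dots,\infty\}$ be the number of affine pieces of $\ell^*$ on $[0,\theta]$. Let $\Phi_0(n)=n^2$, and let $\Phi_{j+1}(n)$ be the result of applying $\Phi_j$ to $n^2$ a total of $n^2$ times.

**Theorem 1.** There is a constant $C$, depending on $G,s,t,\nu,u$ but not on the transit times, such that the following hold for every $\delta>0$ and every strict $\delta$-equilibrium.

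* **(a)** $D(\theta)\le C^{N(\theta)}\delta$ whenever $N(\theta)$ is finite. In particular, $\sup_\theta D(\theta)=O(\delta)$ if $\ell^*$ has finitely many phases.
* **(b)** $\sup_\theta D(\theta)\le C(\delta+\tau_{\max})$. If $u$ is at most the minimum cut capacity, then every agent's journey time is at most $C(\delta+\tau_{\max})$.
* **(c)** If $n\ge n_0$ is an integer and $C\delta\le 1/\Phi_{|E|}(n)$, then $\sup_\theta D(\theta)\le C/n$. Here $n_0$ depends only on the instance.

Part (c) contains the main theorem of [OSV], with an explicit but extremely slow rate. By the reductions quoted above, all three parts carry over to $\varepsilon$-equilibria and packet equilibria. For example, if $u$ is at most the minimum cut, journey times in packet equilibria are bounded on every network and for **every** packet size.

The finiteness assumption in (a) cannot be dropped, and no exponent works for all instances.

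**Theorem 2.** There is an absolute constant $B$ with the following property. For every large $m$ there is an acyclic instance with $16m+2$ nodes in which, for every sufficiently small $\delta>0$, some strict $\delta$-equilibrium satisfies
$$\sup_\theta D(\theta)\ge\delta^{B/m}.$$
In this instance the factor $C^{N(\theta)}$ in Theorem 1(a) cannot be replaced by $e^{o(N(\theta))}$.

**Theorem 3.** There is an acyclic instance with rational data whose Nash flow over time has infinitely many phases in a bounded time interval.

**Sources of ideas.** The Lyapunov function in Section 4 is a form of the potential of [CCO, OSV21]. Induction by discarding distant hyperplanes comes from [OSV]. Our use of it resembles proofs of oscillation inequalities for perturbed Skorokhod problems (see [KW]). Spirals that collapse in finite time are also known for Skorokhod problems [BE].

## 2. The model and the facts we cite

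For an arc $e$, let $I_e$ and $O_e$ be its cumulative inflow and outflow. A test particle entering $e$ at time $\xi$ reaches its head at time
$$T_e(\xi)=\xi+\tau_e+\frac{I_e(\xi)-O_e(\xi+\tau_e)}{\nu_e}.$$
Queues are FIFO and operate at capacity. Thus $T_e$ is nondecreasing, $O_e$ is $\nu_e$-Lipschitz, and $O_e$ has slope $\nu_e$ on $[\xi+\tau_e,T_e(\xi)]$.

The labels satisfy $\ell_s(\theta)=\theta$ and $\ell_w(\theta)=\min_{e=vw}T_e(\ell_v(\theta))$ for $w\ne s$. They are nondecreasing, and no agent with entry time $\theta$ reaches $v$ before $\ell_v(\theta)$. For every profile, $\ell(0)$ is the vector of free-flow distances from $s$. Hence $D(0)=0$.

Whenever an arc $e$ appears in a formula, $v$ denotes its tail and $w$ its head. The *gap* of $e$ is $g_e=\ell_w-\ell_v-\tau_e$, and $g^*_e$ is its gap under $\ell^*$. An arc set is *spanning* if every node is reachable from $s$ in it.

For $E^*\subseteq E'\subseteq E$, a *thin flow* for $(E',E^*)$ consists of an $s$–$t$ flow $y$ of value $u$ on $E'$ and a vector $\lambda$ such that
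$$\lambda_s=1,\qquad \lambda_w=\min_{e=vw\in E'}\phi_e\quad(w\neq s),\qquad \lambda_w=\phi_e\ \text{ if }y_e>0 .$$
Here $\phi_e=y_e/\nu_e$ for $e\in E^*$, and $\phi_e=\max\{\lambda_v,y_e/\nu_e\}$ otherwise.

We use three known facts from [KS, CCL, OSV21].

* **(K1)** A thin flow exists whenever $E'$ is acyclic and spanning.
* **(K2)** A Nash flow over time exists, and its labels $\ell^*$ are unique. For almost every $\theta$, the derivative $\dot\ell^*(\theta)$ is the vector $\lambda$ of a thin flow for $(\{g^*_e\ge0\},\{g^*_e>0\})$. At every time, each arc of positive gap lies on an $s$–$t$ path of arcs of nonnegative gap. Conversely, a piecewise affine curve that starts at the free-flow distances and satisfies these thin flow conditions is an initial segment of $\ell^*$.
* **(K3)** There is a time $\theta_{\rm ss}$ such that $\ell^*$ is affine on $[\theta_{\rm ss},\infty)$.

## 3. Approximate solutions

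We first isolate the properties of strict $\delta$-equilibria that survive rescaling and localization. Put
$$\nu_\Sigma=u+\sum_e\nu_e,\qquad L=1+\nu_\Sigma/\min_e\nu_e,\qquad \kappa=|V|L^{|V|}.$$

A *system* is a pair $(F,R)$ of disjoint arc sets. Arcs of $R$ behave as if they always have a queue, and arcs outside $F\cup R$ are absent. Given arbitrary real *offsets* $(\tau_e)_{e\in F}$, a vector $p\in\mathbb R^V$ has gaps $g_e=p_w-p_v-\tau_e$ for $e\in F$.

**Definition.** Let $r>0$. An *$r$-solution* of $(F,R)$ on an interval $J$ is a pair of functions $p:J\to\mathbb R^V$ and $x:J\to\mathbb R^{F\cup R}$ with the following properties. Here $\Delta$ denotes the increment over an arbitrary $[\theta_1,\theta_2]\subseteq J$.

* **(S1)** $\Delta p_s=\Delta\theta$ and $0\le\Delta p_v\le\kappa\Delta\theta+r$. Also, $\Delta x$ is a nonnegative $s$–$t$ flow of value $u\Delta\theta$.
* **(S2)** $\Delta x_e\le\nu_e(\Delta p_w+r)$.
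* **(S3)** $\Delta x_e\ge\nu_e(\Delta p_w-r)$ if $e\in R$, or if $e\in F$ and $g_e>r$ throughout $[\theta_1,\theta_2]$.
* **(S4)** $\Delta x_e=0$ if $e\in F$ and $g_e<-r$ throughout $[\theta_1,\theta_2]$.
* **(S5)** At every time, $R\cup\{e\in F:g_e\ge-r\}$ is spanning.

We usually omit $x$. The following consequences are immediate.

* We have $|\Delta g_e|\le\kappa\Delta\theta+r$.
* An $r$-solution is an $r'$-solution for every $r'\ge r$.
* Changing the offsets by at most $r$ turns an $r$-solution into a $2r$-solution.
* If $F=F_0\sqcup F_+\sqcup F_-$ and $\pm g_e>r$ throughout $J$ for $e\in F_\pm$, then $p$ is an $r$-solution of $(F_0,R\cup F_+)$.

**Lemma 4.** The labels of a strict $\delta$-equilibrium form a $2\kappa\delta$-solution of $(E,\emptyset)$, with the transit times as offsets. In particular, $\ell^*$ is an $r$-solution for every $r>0$.

*Proof.* Agents arrive at any node at rate at most $\nu_\Sigma$ and wait there for at most $\delta$. Hence $I_e(\xi+\eta)-I_e(\xi)\le\nu_\Sigma(\eta+\delta)$ for $\eta\ge0$, and so
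$$T_e(\xi+\eta)-T_e(\xi)\le L(\eta+\delta).\tag{1}$$
Composing (1) along a path that attains $\ell_v(\theta_1)$ gives $\Delta\ell_v\le\kappa(\Delta\theta+\delta)$. Let $x_e(\theta)$ be the mass of agents that have entry time at most $\theta$ and use $e$. Then (S1) holds.

An agent with entry time $\theta$ that uses $e$ reaches $w$ during $[\ell_w(\theta),\ell_w(\theta)+\delta]$. Since $\ell_w$ is nondecreasing and $O_e$ is $\nu_e$-Lipschitz,
$$O_e(\ell_w(\theta))\le x_e(\theta)\le O_e(\ell_w(\theta))+\nu_e\delta.\tag{2}$$
This gives (S2). Such an agent also cannot reach $w$ before $\ell_v(\theta)+\tau_e$, so $g_e(\theta)\ge-\delta$. This gives (S4). Arcs of earliest-arrival paths have nonnegative gaps, which gives (S5).

For (S3), suppose $g_e>2\kappa\delta$ on $[\theta_1,\theta_2]$. Cut this interval into pieces $[\theta',\theta'']$ of length at most $\delta$. For each piece,
$$\ell_v(\theta'')+\tau_e<\ell_w(\theta'')-2\kappa\delta\le\ell_w(\theta')\le\ell_w(\theta'')\le T_e(\ell_v(\theta'')).$$
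So $O_e$ has slope $\nu_e$ on all of $[\ell_w(\theta_1),\ell_w(\theta_2)]$, and (2) gives (S3). ∎

## 4. Linear stability of a ray

Let $H(z)$ be $\{0\}$ for $z<0$, $[0,1]$ for $z=0$, and $\{1\}$ for $z>0$.

An *exact solution* of $(F,R)$ is a nondecreasing Lipschitz curve $p$ with $\dot p_s=1$ that satisfies two conditions, with **zero offsets**:

* At every time, $R\cup\{e\in F:g_e\ge0\}$ is spanning.
* At almost every time there is a vector $h$, with $h_e=1$ on $R$ and $h_e\in H(g_e)$ on $F$, such that $(\nu_eh_e\dot p_w)_{e\in F\cup R}$ is an $s$–$t$ flow of value $u$.

A strictly positive vector $\lambda$ is a *direction* of $(F,R)$ if $\theta\mapsto\theta\lambda$ is an exact solution on $[0,\infty)$. Equivalently, $\lambda_s=1$ and:

* **(D1)** There is $h^*$, with $h^*_e=1$ on $R$ and $h^*_e\in H(\lambda_w-\lambda_v)$ on $F$, such that $y_e=\nu_eh^*_e\lambda_w$ is an $s$–$t$ flow of value $u$.
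* **(D2)** The set $R\cup\{e\in F:\lambda_w\ge\lambda_v\}$ is spanning.

All our upper bounds rest on the next proposition. Its constant does not depend on the length of the interval.

**Proposition 5.** Suppose $(F,R)$ has a direction $\lambda$. There is a constant $C_0$, independent of the offsets, such that every $r$-solution on $[a,b]$ with $\|g(a)\|\le r$ satisfies
$$\|p(\theta)-p(a)-(\theta-a)\lambda\|\le C_0r\qquad(a\le\theta\le b).\tag{3}$$

We need two lemmas. Fix $h^*$ as in (D1) and define
$$W=\sum_{e\in F}\nu_e\,(g_e^+-h_e^*g_e),\qquad g_e^+=\max\{g_e,0\}.$$
Every term is nonnegative. Moreover, $W=0$ exactly when $h_e^*\in H(g_e)$ for all $e\in F$.

**Lemma 6.** Let $p$ be an exact solution of a system with direction $\lambda$.

1. $W$ is nonincreasing along $p$, and there is $c>0$ such that $\dot W\le-c$ at almost every time at which $W>0$.
2. If $g(a)=0$, then $p(\theta)=p(a)+(\theta-a)\lambda$ for $\theta\ge a$. In particular, a system has at most one direction.

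*Proof.* Add to $R$ a new arc $ts$ of capacity $u$. Then $y$ and $(\nu_eh_e\dot p_w)_e$ become circulations.

At almost every time, $p$ is differentiable, $h$ exists, and $g_e=0$ implies $\dot g_e=0$. Fix such a time. Put $\omega_v=\dot p_v/\lambda_v$ and $\hat y_e=\nu_eh_e\lambda_w$. We have
$$\dot p_w-\dot p_v=\lambda_w(\omega_w-\omega_v)+(\lambda_w-\lambda_v)\omega_v,\qquad \sum_e y_e(\omega_w-\omega_v)=0 .$$
Therefore
$$\dot W=\sum_{e\in F\cup R}\nu_e(h_e-h^*_e)(\dot p_w-\dot p_v)
=\sum_{e\in F\cup R}\hat y_e(\omega_w-\omega_v)+\sum_{e\in F}\nu_e(h_e-h_e^*)(\lambda_w-\lambda_v)\omega_v.\tag{4}$$
Every term of the last sum is nonpositive by (D1).

For $z>0$ let $S_z=\{v:\omega_v>z\}$. Since $(\hat y_e\omega_w)_e$ is a circulation,
$$\sum_{e\text{ enters }S_z}\hat y_e-\sum_{e\text{ leaves }S_z}\hat y_e=-\sum_{e\text{ crosses }S_z}\hat y_e\,|1-\omega_w/z|.$$
The integral of the left side over $z>0$ is $\sum_e\hat y_e(\omega_w-\omega_v)$. Thus $\dot W\le0$.

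Suppose (4) equals zero. The two estimates just made then give:

* **(i)** If $h_e>0$, then $\omega_v=\omega_w$.
* **(ii)** If $e\in F$, $\lambda_v\ne\lambda_w$ and $\omega_v>0$, then $h_e=h^*_e$.

We derive two more consequences.

**(iii)** *All $\omega_v\ge1$.* Otherwise, since $\omega_s=1$, the spanning condition gives an arc $e\in R\cup\{g_e\ge0\}$ with $\omega_w<1\le\omega_v$. By (i), $h_e=0$, so $e\in F$ and $g_e=0$. Then $\dot g_e=0$, that is, $\lambda_w\omega_w=\lambda_v\omega_v$. Hence $\lambda_w>\lambda_v$, and (ii) gives $h_e=h_e^*=1$, a contradiction.

**(iv)** *$W=0$.* By (i) and (iii), we may divide the conservation equation of $(\hat y_e\omega_w)_e$ at each node by the value of $\omega$ at that node. This shows that $\hat y$ is a circulation. By (ii) and (iii), the circulation $\hat y-y$ is supported on arcs of $F$ with $\lambda_v=\lambda_w$. So
$$W=\sum_{e\in F}\nu_e(h_e-h^*_e)g_e=\sum_e(\hat y_e-y_e)\Big(\frac{p_w}{\lambda_w}-\frac{p_v}{\lambda_v}\Big)=0 .$$

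This argument is pointwise. It uses only closed constraints on $(\dot p,h)$, and these depend only on the sign pattern of $g$. Together with the Lipschitz bound on $\dot p$, they define a compact set for each sign pattern. If the pattern occurs at a time with $W>0$, then by (iv) the continuous expression (4) is strictly negative on this set. There are finitely many patterns, which proves part 1.

For part 2, we have $W=0$ from time $a$ on, so (i)–(iii) hold almost everywhere. Let $\Omega_v(\theta)=\int_a^\theta\omega_v$. By (iii), $\Omega_v\ge\theta-a$. Consider an arc of the spanning set in (D2).

* If $e\in R$ or $\lambda_w>\lambda_v$, then $h_e=1$ almost everywhere, so $\Omega_w=\Omega_v$.
* If $e\in F$ and $\lambda_w=\lambda_v$, then $g_e^+$ has derivative $h_e\lambda_w(\omega_w-\omega_v)=0$. Hence $g_e\le0$, which means $\Omega_w\le\Omega_v$.

Therefore $\Omega_v\le\Omega_s=\theta-a$ for every node $v$. ∎

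**Lemma 7.** Let $F=F_0\sqcup F_+\sqcup F_-$. Suppose Proposition 5 holds for $(F_0,R\cup F_+)$ with direction $\lambda$ and constant $C_0$. Let $p$ be an $r$-solution of $(F,R)$ on $[a,b]$ such that $|g_e(a)|\le r$ for $e\in F_0$ and
$$\pm\big(g_e(a)+(\theta-a)(\lambda_w-\lambda_v)\big)\ge(2C_0+4)r\qquad(e\in F_\pm,\ a\le\theta\le b).$$
Then (3) holds.

*Proof.* Suppose $\pm g_e>r$ on $[a,\theta]$ for all $e\in F_\pm$. This is true for $\theta=a$. Then $p$ is an $r$-solution of $(F_0,R\cup F_+)$ on $[a,\theta]$, so (3) holds there. It follows that $\pm g_e(\theta)\ge4r$, and hence $\pm g_e\ge2r$ for a further time $r/\kappa$. Repeat until $b$ is reached. ∎

*Proof of Proposition 5.* Translate so that $a=0$, $p(0)=0$ and $x(0)=0$, adjusting the offsets to preserve the gaps. The offsets now have absolute value at most $r$. After doubling $r$, we may assume that they are zero.

**Step 1.** We show that there is a constant $C_1>0$ with
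$$\|p(\theta)-\theta\lambda\|\le C_1\big(r+\|g(\theta)\|\big).\tag{5}$$
Let $Q$ be the polyhedral cone of pairs of vectors $(p,x)$ satisfying:

* $0\le p_v\le\kappa p_s$ for all $v$;
* $x$ is a nonnegative $s$–$t$ flow of value $up_s$ on $F\cup R$;
* $x_e=\nu_ep_w$ for $e\in R$;
* $x_e\le\nu_ep_w$ and $p_v=p_w$ for $e\in F$.

Every point of $Q$ has $p=p_s\lambda$. This is clear if $p_s=0$. Otherwise $\theta\mapsto\theta p/p_s$ is an exact solution with zero gaps, and Lemma 6(2) applies.

By (S1)–(S3), the point $(p(\theta),x(\theta))$ violates each constraint of $Q$ by $O(r+\|g(\theta)\|)$. Hoffman's bound [H] says that the distance to a nonempty polyhedron is at most a constant times the largest constraint violation. This proves (5).

**Step 2.** We use induction on $|F|$. For $F=\emptyset$, (5) is the claim.

Suppose the claim fails for $(F,R)$. The rescaling $(p,x)\mapsto(\mu p(\cdot/\mu),\mu x(\cdot/\mu))$ turns $r$-solutions into $\mu r$-solutions. So there are $r_n$-solutions $p^n$ and times $b_n$ with
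$$r_n\to0,\qquad p^n(0)=0,\qquad \|p^n(b_n)-b_n\lambda\|=2C_1 .$$
By (5), $\|g^n(b_n)\|\ge2-r_n$. Let $a_n$ be the first multiple of $r_n$ with $\|g^n(a_n)\|\ge1$. For large $n$ it exists and satisfies $(1-r_n)/\kappa\le a_n\le b_n$. Moreover, $\|g^n\|\le1+(\kappa+1)r_n$ on $[0,a_n]$. By (5),
$$\|p^n(a_n)-a_n\lambda\|\le C_1+o(1).\tag{6}$$

Pass to a subsequence with $a_n\to A\in(0,\infty]$ and $g^n(a_n)\to\bar g$, where $\|\bar g\|=1$. Gap vectors form a linear subspace, so $\bar g$ is the gap vector of some $\pi\in\mathbb R^V$.

By (S1), (S2) and the Arzelà–Ascoli argument, along a further subsequence the functions
$$\pi+p^n(a_n+\cdot)-p^n(a_n)\qquad\text{and}\qquad x^n(a_n+\cdot)-x^n(a_n)$$
converge locally uniformly on $(-A,0]$ to Lipschitz functions $p$ and $x$. The limit satisfies (S1)–(S5) with $r=0$. Differentiating shows that $p$ is an exact solution. Its gaps satisfy $\|g\|\le1$ and $g(0)=\bar g$.

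Partition $F$ into $F_0,F_+,F_-$ according to the sign of $\bar g_e$. Note that $F_0\ne F$. We claim that
$$\lambda\text{ is a direction of }(F_0,R\cup F_+),\qquad \pm(\lambda_w-\lambda_v)\ge0\ \text{ for }e\in F_\pm.\tag{7}$$

*Case $A<\infty$.* Since $\|g^n(\theta)\|\le\kappa\theta+r_n$, the limit extends to time $-A$ with $g(-A)=0$. Lemma 6(2) gives $\bar g_e=A(\lambda_w-\lambda_v)$. So (7) follows from (D1) and (D2).

*Case $A=\infty$.* The gaps $g^n(a_n)$ are bounded, so (6) forces $\lambda_v=\lambda_w$ for all $e\in F$. The function $W$ is bounded on $(-\infty,0]$, so Lemma 6(1) forces $W=0$ at time $0$. Hence $h^*=1$ on $F_+$ and $h^*=0$ on $F_-$. Also, $R\cup F_+\cup F_0$ is spanning because $p$ is an exact solution. This proves (7).

By (7) and the induction hypothesis, Lemma 7 applies to $p^n$ on $[a_n,b_n]$ for large $n$, with parameter $\max\{r_n,\|g^n(a_n)-\bar g\|\}\to0$. It gives
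$$\|p^n(b_n)-p^n(a_n)-(b_n-a_n)\lambda\|=o(1).$$
Adding (6) yields $2C_1\le C_1+o(1)$, a contradiction. ∎

## 5. Proof of Theorem 1

There are finitely many systems, and each has at most one direction. Fix one $C_0$ that works for all systems with a direction, and set $K=8C_0+14$. Fix $\sigma>0$ such that every direction satisfies $|\lambda_w-\lambda_v|\in\{0\}\cup[\sigma,\infty)$ for all $v,w$. These constants do not depend on the transit times.

**Lemma 8.** Suppose $F\cup R$ is acyclic and spanning, and every arc of $R$ lies on an $s$–$t$ path in $F\cup R$. Then the vector $\lambda$ of any thin flow for $(F\cup R,R)$ is a direction of $(F,R)$. In particular, by (K1), a direction exists.

*Proof.* Clearly $\lambda\ge0$. Let $Z=\{v:\lambda_v=0\}$. No flow enters a node of $Z$. So $t\notin Z$, and no flow leaves a node of $Z$. The minimum in the thin flow equations then shows that no arc of $F\cup R$ leaves $Z$.

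If $Z\ne\emptyset$, its topologically first node attains its minimum on an arc of $R$. That arc lies on no $s$–$t$ path, a contradiction. Thus $\lambda>0$.

The thin flow equations now give (D1) with $h^*_e=y_e/(\nu_e\lambda_w)$. Following minimizing arcs backwards gives (D2). ∎

**Lemma 9.** Let $r\ge\max\{2\kappa\delta,D(a)\}$ and $E=F_0\sqcup F_+\sqcup F_-$. Suppose that:

* $|g_e^*(a)|\le r$ for $e\in F_0$;
* $\pm g_e^*\ge Kr$ on $[a,b]$ for $e\in F_\pm$;
* $(F_0,F_+)$ has a direction $\lambda$.

Then $D\le Kr$ on $[a,b]$.

*Proof.* On $[a,b]$, the curve $\ell^*$ is an $r$-solution of $(F_0,F_+)$. So it stays within $C_0r$ of $\ell^*(a)+(\theta-a)\lambda$.

The curve $\ell$ is a $3r$-solution of $(E,\emptyset)$ with $|g_e(a)|\le3r$ on $F_0$. The quantity $g_e(a)+(\theta-a)(\lambda_w-\lambda_v)$ is within $(2C_0+2)r$ of $g_e^*(\theta)$. Since $Kr-(2C_0+2)r=(2C_0+4)\cdot3r$, Lemma 7 applies with parameter $3r$. Hence $D\le r+C_0r+3C_0r\le Kr$. ∎

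Call a nondegenerate interval *regular* if $\ell^*$ is affine on it and each $g_e^*$ has constant sign (negative, zero or positive) in its interior. By (K2) and Lemma 8, the slope $\lambda$ on a regular interval is the direction of $(\{g^*_e=0\},\{g^*_e>0\})$. More generally:

> **(∗)** Let $E=F_0\sqcup F_+\sqcup F_-$. Suppose that, in the interior of a regular interval, $\pm g_e^*>0$ for $e\in F_\pm$ and $|g_e^*|$ is nondecreasing for $e\in F_0$. Then $\lambda$ is the direction of $(F_0,F_+)$.

To see this, extend $h^*$ by zero to the arcs of negative gap. An arc of $F_0$ with $\lambda_w>\lambda_v$ has positive gap, and one with $\lambda_w<\lambda_v$ has negative gap. This gives (D1). It also gives (D2), because the arcs of nonnegative gap are spanning.

### Part (a)

We show that there is a constant $C_2\ge1$ such that, for every regular interval $[a,b]$,
$$r\ge\max\{2\kappa\delta,D(a)\}\quad\Longrightarrow\quad D\le C_2r\ \text{ on }[a,b].\tag{8}$$

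By the pigeonhole principle there is $r'=K^jr$, with $0\le j\le|E|$, such that no $|g_e^*(a)|$ lies in $(r',Kr']$. Let $F_0=\{e:|g_e^*(a)|\le r'\}$, and split the other arcs into $F_\pm$ by sign. Put $b'=\max\{a,\,b-Kr'/\sigma\}$.

Suppose $b'>a$. If $|g_e^*|$ is strictly decreasing, then $|g_e^*(\theta)|\ge\sigma(b-\theta)\ge Kr'$ on $[a,b']$. So no such arc lies in $F_0$, and all arcs of $F_\pm$ satisfy $\pm g_e^*\ge Kr'$ on $[a,b']$. By (∗) and Lemma 9, $D\le Kr'$ on $[a,b']$. This bound also holds trivially if $b'=a$.

On $[b',b]$, (S1) shows that $D$ grows by at most $\kappa Kr'/\sigma+r$. This proves (8).

Each affine piece of $\ell^*$ splits into at most $|E|+1$ regular intervals, and $D(0)=0$. Therefore
$$D(\theta)\le2\kappa\delta\,C_2^{(|E|+1)N(\theta)}.\qquad∎$$

### Part (b)

By (K3), some interval $[a,\infty)$ is regular. Every $|g_e^*|$ is nondecreasing there. By (∗), the final slope $\lambda$ is the direction of $(E,\emptyset)$.

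We have $\|g(0)\|\le|V|\tau_{\max}$. Apply Proposition 5 with $r=\max\{2\kappa\delta,|V|\tau_{\max}\}$. Both $\ell(\theta)$ and $\ell^*(\theta)$ stay within $C_0r$ of $\ell(0)+\theta\lambda$ for all $\theta$. Hence $D\le2C_0r$.

If $u$ is at most the minimum cut, any feasible static flow of value $u$ shows that the all-ones vector is the direction of $(E,\emptyset)$. Every journey time is then at most
$$\ell_t(\theta)+\delta-\theta\le\ell_t(0)+C_0r+\delta.\qquad∎$$

### Part (c)

Let $n_0=\max\{2K,\,2\kappa K\theta_{\rm ss},\,1/\tau_{\min}\}$. We prove the following by induction on $j$.

> Let $n\ge n_0$ and $[a,b]\subseteq[0,\theta_{\rm ss}]$. Suppose $|g_e^*|\ge1/n$ on $[a,b]$ for all arcs outside a set $F_0$ with $|F_0|\le j$. If $\max\{2\kappa\delta,D(a)\}\le1/\Phi_j(n)$, then $D\le1/n$ on $[a,b]$.

Put $r=1/(Kn)$, so that $1/n^2\le r/2$. Let $a'$ be the first time in $[a,b]$ at which $|g_e^*|\le r$ for all $e\in F_0$. If there is none, let $a'=b$.

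We first show that $D\le1/n^2$ on $[a,a']$. This is immediate if $a'=a$, which includes the case $j=0$. Otherwise cut $[a,a']$ into $n^2$ equal pieces. Each has length at most $r/(2\kappa)$. At the start of each piece, some arc of $F_0$ has $|g_e^*|>r$. That arc therefore has $|g_e^*|\ge r/2\ge1/n^2$ throughout the piece.

So the statement for $j-1$ applies to the pieces in turn. On the $i$-th piece, use the parameter obtained by applying $\Phi_{j-1}$ to $n^2$ a total of $n^2-i$ times. This gives $D\le1/n^2$ on $[a,a']$.

If $a'<b$, split the arcs outside $F_0$ into $F_\pm$ by sign. At time $a'$, each arc of $F_0\cup F_+$ has $\ell_w^*-\ell_v^*\ge\tau_e-r>0$, so this set is acyclic. It also contains all arcs of nonnegative gap. By (K2) and Lemma 8, the system $(F_0,F_+)$ has a direction. Lemma 9 gives $D\le Kr=1/n$ on $[a',b]$, which completes the induction.

Taking $j=|E|$ gives $D\le1/n$ on $[0,\theta_{\rm ss}]$. After that time, at most $|E|+1$ applications of (8) give $D\le C_2^{|E|+1}/n$. ∎

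## 6. Spirals: proofs of Theorems 2 and 3

We use a long path of queued arcs, bypassed by bundles of nested chords. All chords of a bundle keep exactly the same gap, and crossing bundles make these gaps oscillate.

### 6.1 The network

We use two parameter sets:
$$d=2,\quad c=(1,-1),\quad\beta=(2,2);\qquad\qquad d=4,\quad c=(1,-1,1,-1),\quad\beta=(6,2,2,6).$$
Let $m$ be large and $n=2dm$. For $1\le i\le d$ and $0\le j\le m$ put
$$\gamma_i=1-\frac{c_i}m,\qquad\Gamma_i=\sum_{k=0}^{m-1}\gamma_i^k\ \ge\frac m3,\qquad\sigma_{ij}=\frac1{\Gamma_i}\sum_{k=0}^{j-1}\gamma_i^k .$$
Then $\sigma_{i0}=0$, $\sigma_{im}=1$, and
$$\sigma_{ij}-\gamma_i\sigma_{i,j-1}=1/\Gamma_i\qquad(1\le j\le m).\tag{9}$$

The *spine* is a path $s=v_0,v_1,\dots,v_n,t$. Divide $v_1,\dots,v_n$ into consecutive blocks of $m$ nodes, in the order
$$A_1,A_2,B_1,B_2\quad(d=2),\qquad\qquad A_1,A_2,B_1,A_3,B_2,A_4,B_3,B_4\quad(d=4).$$
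In spine order, $A_i$ consists of $a_{i1},\dots,a_{im}$, and $B_i$ consists of $b_{im},\dots,b_{i1}$. *Bundle $i$* consists of the $m$ chords $a_{ij}b_{ij}$. There are also auxiliary nodes $q_1,\dots,q_n$, which serve to build the initial queues.

Let $\nu_k=1/\gamma_i$ if $v_k\in A_i$, and $\nu_k=1$ if $v_k\in B_i$. Set
$$u=2^{n+1},\qquad f=(u-1)/n,\qquad\mu_k=2^k/\nu_k,$$
$$\bar\ell_{v_k}=2k+\mu_k,\qquad\bar\ell_{q_k}=k+\mu_k,\qquad\bar\ell_t=2n+2+2fu .$$
For a vector $\zeta\in\mathbb R^d$ with $\zeta\le0$, the instance $\mathcal I(\zeta)$ has the following arcs, where $1\le k\le n$.

| arc | capacity | transit time |
|---|---|---|
| $v_{k-1}v_k$ | $\nu_k$ | $2$ |
| $v_nt$ | $1/(2f)$ | $2$ |
| $sq_k$ | $\nu_k$ | $k$ |
| $q_kv_k$ | $2$ | $k$ |
| $q_kt$ | $1/2$ | $\bar\ell_t-\bar\ell_{q_k}$ |
| $a_{ij}b_{ij}$ | $\dfrac{\beta_i(\sigma_{ij}-\sigma_{i,j-1})}{m-\beta_i\sigma_{ij}}$ | $\bar\ell_{b_{ij}}-\bar\ell_{a_{ij}}-\zeta_i$ |

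For large $m$ we have $1<\mu_1<\dots<\mu_n<2fu$, so all data are positive. The graph is acyclic and has $2n+2$ nodes.

### 6.2 Its equilibrium

We give the thin flows explicitly and apply (K2). Call an arc *saturated* if its flow equals $\nu_e\dot\ell_w$.

**The interval $[0,1]$.** Take
$$\ell_{v_k}=2k+\mu_k\theta,\qquad\ell_{q_k}=k+\mu_k\theta,\qquad\ell_t=2n+2+2fu\theta.$$
Send $2^k$ on each of $v_{k-1}v_k$, $sq_k$ and $q_kv_k$, and send $u$ on $v_nt$. This is a flow of value $u$. For $0<\theta<1$:

* The spine arcs and the arcs $sq_k$ have positive gap and are saturated.
* Each arc $q_kv_k$ has gap zero and flow below $\nu_e\dot\ell_w$.
* The remaining gaps are negative and increasing. At time $1$ they reach $0$ on $q_kt$, and $\zeta_i$ on bundle $i$.

So the curve starts at the free-flow distances and satisfies the thin flow conditions. At time $1$, every spine arc has gap at least $1/2$.

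**After time $1$.** Suppose that, for each $i$, all chords of bundle $i$ have a common gap $z_i\ne0$. Let $h_i=1$ if $z_i>0$, and $h_i=0$ otherwise. Define
$$X_0=X_{d+1}=0,\qquad X_i=\frac{\beta_i}m\,h_i\,(1-X_{i+1})\quad(i=d,\dots,1).$$

Send $f$ along each path $s\,q_k\,t$. Send the remaining unit of flow through the spine and the chords, with $(\sigma_{ij}-\sigma_{i,j-1})X_i$ on the chord $a_{ij}b_{ij}$.

The spine arc into $a_{ij}$ is bypassed by bundle $i-1$ and by the first $j-1$ chords of bundle $i$. The spine arc into $b_{ij}$ is bypassed by bundle $i+1$ and by the first $j$ chords of bundle $i$. Accordingly, take
$$\dot\ell_{a_{ij}}=\gamma_i(1-X_{i-1}-\sigma_{i,j-1}X_i),\qquad\dot\ell_{b_{ij}}=1-X_{i+1}-\sigma_{ij}X_i,$$
$$\dot\ell_{q_k}=f/\nu_k,\qquad\dot\ell_t=2f.$$

With these slopes, the spine arcs, the arcs $sq_k$ and $q_kt$, and the chords with $h_i=1$ are saturated. All other arcs carry no flow.

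The gaps of $sq_k$, $q_kt$ and $v_nt$ increase, and the gaps of $q_kv_k$ decrease from $0$. Since $\dot\ell_{v_k}=1+O(1/m)$, the other spine gaps remain positive up to time $2$. So the thin flow conditions hold as long as $\theta\le2$.

By (9), the derivative $\dot\ell_{b_{ij}}-\dot\ell_{a_{ij}}$ does not depend on $j$. Each bundle therefore keeps a common gap, and
$$\dot z_i=1-\gamma_i+\gamma_iX_{i-1}-X_{i+1}-X_i/\Gamma_i .$$
Thus $z(1)=\zeta$, the velocity is constant on each open orthant, and
$$m\dot z_i=c_i+\beta_{i-1}h_{i-1}-\beta_{i+1}h_{i+1}+O(1/m).\tag{10}$$
Terms with index $0$ or $d+1$ are omitted. By (K2), any solution of this equation within $[1,2]$ that consists of finitely many straight legs through open orthants describes the equilibrium.

### 6.3 Infinitely many phases

A *round* is a finite sequence of legs from $\zeta$ to $\rho\zeta$, for some $\rho>0$, during which $z_1$ takes both signs. Scaling $\zeta$ scales the round and its duration.

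**Lemma 10.** Every round has $\rho<1$.

*Proof.* Scale $\zeta$ so that the round ends before time $2$. Let $F$ be the set of chords. Let $R$ consist of the spine and the arcs $sq_k$ and $q_kt$. By Lemma 8, $(F,R)$ has a direction.

The chords are node-disjoint. Subtracting each chord's transit time from the label of its head therefore turns the labels during the round into an exact solution of $(F,R)$.

Here $W$ is a nonnegative, positively homogeneous function of $z$. Since $z_1$ takes both signs, $W$ is positive during part of the round. Lemma 6(1) gives $\rho W(\zeta)=W(\rho\zeta)<W(\zeta)$, so $\rho<1$. ∎

A round repeats at scales $1,\rho,\rho^2,\dots$, with finite total duration. We scale $\zeta$ so that all repetitions end before time $3/2$.

*Proof of Theorem 3.* Take $d=2$. Without its error term, (10) reads
$$m\dot z=(1-2h_2,\ 2h_1-1).$$
Its orbit
$$(0,-1)\to(1,0)\to(0,1)\to(-1,0)\to(0,-1)$$
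crosses the axes transversally. For large $m$, the true equation therefore has a round from $(0,-1)$ to $(0,-\rho)$.

For small rational $\varepsilon>0$, the instance $\mathcal I((0,-\varepsilon))$ has rational data. Its equilibrium changes slope infinitely often before time $3/2$. ∎

### 6.4 An unstable spiral

Take $d=4$. Without its error term, (10) reads
$$m\dot z=(1-2h_2,\ \ -1+6h_1-2h_3,\ \ 1+2h_2-6h_4,\ \ -1+2h_3).$$
This equation has a periodic orbit through $z^0=(-1,-3,0,-4)$, with the eight legs listed below. The last column follows a nearby starting point $(3P,9Q,0,S)$.

| $h$ | $m\dot z$ | endpoint from $z^0$ | endpoint from $(3P,9Q,0,S)$ |
|---|---|---|---|
| 0010 | $(1,-3,1,1)$ | $(0,-6,1,-3)$ | $(0,\ 9P+9Q,\ -3P,\ -3P+S)$ |
| 1010 | $(1,3,1,1)$ | $(2,0,3,-1)$ | $(-3P-3Q,\ 0,\ -6P-3Q,\ -6P-3Q+S)$ |
| 1110 | $(-1,3,3,1)$ | $(1,3,6,0)$ | $(-9P-6Q+S,\ 18P+9Q-3S,\ 12P+6Q-3S,\ 0)$ |
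| 1111 | $(-1,3,-3,1)$ | $(0,6,3,1)$ | $(0,\ -9P-9Q,\ 39P+24Q-6S,\ -9P-6Q+S)$ |
| 0111 | $(-1,-3,-3,1)$ | $(-1,3,0,2)$ | $(-13P-8Q+2S,\ -48P-33Q+6S,\ 0,\ 4P+2Q-S)$ |
| 0101 | $(-1,-1,-3,-1)$ | $(-3,1,-6,0)$ | $(-17P-10Q+3S,\ -52P-35Q+7S,\ -12P-6Q+3S,\ 0)$ |
| 0100 | $(-1,-1,3,-1)$ | $(-4,0,-3,-1)$ | $(35P+25Q-4S,\ 0,\ -168P-111Q+24S,\ 52P+35Q-7S)$ |
| 0000 | $(1,-1,1,-1)$ | $(-1,-3,0,-4)$ | $(203P+136Q-28S,\ -168P-111Q+24S,\ 0,\ -116P-76Q+17S)$ |

In the coordinates $(P,Q,S)$ on the hyperplane $\{z_3=0\}$, the eight-leg return map is
$$M=\frac13\begin{pmatrix}203&136&-28\\-56&-37&8\\-348&-228&51\end{pmatrix}.$$
It fixes $z^0$, and it has determinant $1$ and trace $217/3$. Its eigenvalues are therefore $1$, $\Lambda_0$ and $1/\Lambda_0$, where $\Lambda_0+1/\Lambda_0=214/3$. In particular, $\Lambda_0>71$.

Exactly one coordinate vanishes at each endpoint, and every crossing is transversal. So, for large $m$, the true equation (10) follows the same eight orthants from every point of an open cone $U\subseteq\{z_3=0\}$. This cone contains a neighbourhood of $z^0$ that does not depend on $m$. On $U$, the duration of the eight legs and the return map $M_m$ are linear functions of the starting point, and $M_m=M+O(1/m)$.

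The eigenvalues of $M$ are simple. Hence $M_m$ has a real eigenvalue $\rho=1+O(1/m)$ with an eigenvector $z^0+O(1/m)\in U$. It also has a simple dominant eigenvalue $\Lambda>70$. By Lemma 10, $\rho<1$. Therefore
$$\alpha:=\frac{\log(1/\rho)}{\log(\Lambda/\rho)}\quad\text{satisfies}\quad0<\alpha=O(1/m).\tag{11}$$

*Proof of Theorem 2.* Fix a large $m$. From now on, implied constants may depend on the instance. Let $\zeta$ be a small positive multiple of the eigenvector for $\rho$, so that all rounds end before time $3/2$. Our instance is $\mathcal I(\zeta)$, with equilibrium labels $\ell^*$ and bundle gaps $z$.

**Perturbing the transit times.** One of the unit vectors $\mathbf e_i$, $i\in\{1,2,4\}$, has a nonzero component in the dominant eigenspace of $M_m$. For this $i$ we have $\|M_m^k\mathbf e_i\|=\Theta(\Lambda^k)$.

For small $\eta>0$, let $\tilde\ell$ and $\tilde z$ be the equilibrium labels and bundle gaps of $\mathcal I(\zeta-\eta\mathbf e_i)$. This instance differs from ours only in that the chords of bundle $i$ are longer by $\eta$.

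Fix a sufficiently small constant $\varepsilon\in(0,1)$, and let $k\ge1$ satisfy
$$\eta\Lambda^k\le\varepsilon\rho^k.\tag{12}$$
For $j\le k$, the vector $\rho^{-j}M_m^j(\zeta-\eta\mathbf e_i)$ is within $O(\varepsilon)$ of $\zeta$, so it lies in $U$. Both trajectories therefore complete the eight legs $k$ times, at times $\theta_k$ and $\tilde\theta_k$ respectively. By linearity,
$$\|\tilde z(\tilde\theta_k)-z(\theta_k)\|=\Theta(\eta\Lambda^k),\qquad|\tilde\theta_k-\theta_k|=O(\eta\Lambda^k)=O(\varepsilon\rho^k).$$
In particular, $\tilde\theta_k<2$.

We now compare the two trajectories at the same time. Put $Y=\|\tilde z(\tilde\theta_k)-z(\tilde\theta_k)\|$. The two legs of $z$ adjacent to $\theta_k$ have duration $\Theta(\rho^k)$, so $\tilde\theta_k$ lies in one of them. On both legs, $\dot z_3\ge1/(2m)$ and $\|\dot z\|\le4/m$.

Since $\tilde z_3(\tilde\theta_k)=z_3(\theta_k)=0$, we get $|\tilde\theta_k-\theta_k|\le2mY$. Hence $\|\tilde z(\tilde\theta_k)-z(\theta_k)\|\le9Y$. By the definition of the gaps,
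$$2\|\tilde\ell(\tilde\theta_k)-\ell^*(\tilde\theta_k)\|+\eta\ \ge\ Y=\Omega(\eta\Lambda^k).\tag{13}$$

**Turning the perturbation into an approximate equilibrium.** In $\mathcal I(\zeta)$, let every agent take its path from the perturbed equilibrium. An agent that uses a chord of bundle $i$ waits for time $\eta$ at its head.

All departure times, arc inflows and queues are then those of the perturbed equilibrium. The exit-time functions $T_e$ are smaller by $\eta$ on bundle $i$ and are otherwise unchanged. By (1), applied to the perturbed equilibrium with $\delta\to0$, they are $L$-Lipschitz. Composing along paths shows that the labels $\ell$ of our profile satisfy
$$\tilde\ell-\kappa\eta\le\ell\le\tilde\ell.$$
An agent with entry time $\theta$ leaves each node $v$ of its path at time $\tilde\ell_v(\theta)$. So, with $\eta=\delta/\kappa$, the profile is a strict $\delta$-equilibrium. By (13), whenever (12) holds and $k$ exceeds a constant,
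$$D(\tilde\theta_k)=\Omega(\delta\Lambda^k).\tag{14}$$

**Conclusion.** We have $N(\tilde\theta_k)\le8k+2$. For each $k$, condition (12) holds once $\delta$ is small enough. So (14) shows that the exponential dependence on $N$ in Theorem 1(a) is necessary.

Finally, given a small $\delta$, take the largest $k$ satisfying (12). Then $\eta\Lambda^k=\Omega(\rho^k)$. Condition (12) also gives $\eta\le(\rho/\Lambda)^k$, that is, $\rho^k\ge\eta^\alpha$. So (14) yields $\sup_\theta D(\theta)=\Omega(\delta^\alpha)$.

By (11), there is an absolute constant $B$ with $2\alpha\le B/m$ for all large $m$. Hence $\sup_\theta D(\theta)\ge\delta^{B/m}$ for all sufficiently small $\delta$. ∎

The same proof shows that the equilibrium labels, which depend continuously on the transit times [OSV21], need not be Hölder continuous in them with any prescribed exponent.

## 7. What remains open

Theorem 2 rules out a universal exponent. It does not decide whether each fixed instance has some polynomial rate. For instances with infinitely many phases, a large gap remains between Theorem 2 and Theorem 1(c).

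The lower bound concerns approximate equilibria, and the deviation occurs at intermediate nodes. I do not claim it for packet equilibria or for the sink label alone. Finally, the constant $C$ comes from a compactness argument and is not explicit.
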